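\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.3in}
\begin{center}
{\Large \bf On a complete determination of the amplitude of the decay
$\Upsilon(3S) \to \Upsilon(1S)\,\pi\pi$ \\}
\end{center}
\vspace{0.2in}

\begin{abstract}
We find which angular measurements determine the amplitude of
$\Upsilon(3S) \to \Upsilon(1S)\,\pi\pi$ when its form factors are arbitrary
functions. The joint distribution of the pions, the beam axis and the leptons
from the $\Upsilon(1S)$ fixes all five spin amplitudes at a point of the
Dalitz plot up to a common phase and complex conjugation, unless the
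transition matrix has rank one. We classify the remaining ambiguities for any
finite number of partial waves and real exchange poles, and give a condition
under which unitarity removes them with infinitely many waves. Without the
leptons a continuous ambiguity survives. We show that the $\pi\pi$ phase
shifts resolve it, under explicit conditions, for all seven $S$- and $D$-wave
form factors. Finally, one moment of the angle between the beam and the
lepton fixes the spin-dependent fraction of the rate within a factor of $5/3$
for any amplitude.
\end{abstract}
\end{titlepage}

Chiral symmetry and the decoupling of the heavy quark spin give a simple
description of most dipion transitions between the lowest vector quarkonia.
The decay $\Upsilon(3S) \to \Upsilon(1S)\,\pi\pi$, with two peaks in its
dipion mass spectrum, is an exception. The proposed explanations differ in
their spin structure. The spin-independent amplitude may be so suppressed
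that spin-dependent terms compete with it~\cite{mv}. Alternatively, the data
can be described with no spin dependence, by $\pi\pi$ rescattering and the
exchange of the $Z_b$ resonances~\cite{chen}. It is therefore important to
know how much of the amplitude is fixed by experiment alone.

The CLEO analysis~\cite{cleo} is based on the soft pion form~\cite{bc}
\be
\begin{split}
{\cal M}={}&\left[A\,(q^2-2m_\pi^2)+B\,E_1E_2\right]
(\epsilon_1\cdot\epsilon_2)\\
&+C\left[(p_1\cdot\epsilon_1)(p_2\cdot\epsilon_2)
+(p_2\cdot\epsilon_1)(p_1\cdot\epsilon_2)\right],
\end{split}
\label{abc}
\ee
with complex constants $A$, $B$, $C$. Here $p_{1,2}$ and $E_{1,2}$ are the
pion momenta and energies, $q=p_1+p_2$, and $\epsilon_{1,2}$ are the
polarizations of the parent and the daughter. Dubynskiy and
Voloshin~\cite{dv} showed that the Dalitz plot cannot fix these constants,
since it is insensitive to the phase of $C$ at fixed $A+C/3$ and $B-2C/3$.
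They proposed to remove this ambiguity by measuring the angle between
$\vec q$ and the beam. They also noted that rescattering requires a more
general amplitude than Eq.~(\ref{abc}), which raises the question of
uniqueness anew.

The angular distributions for a given amplitude have been known since the
work of Cahn~\cite{cahn}. They were fitted with three partial amplitudes by
BES~\cite{bes}, and were recently recast in density matrix form, with the
same three amplitudes, by Gong {\it et al.}~\cite{gong}. Belle has fitted a
model amplitude to the full distribution at the
$\Upsilon(10860)$~\cite{belle}. The inverse problem has been studied for other
reactions, notably photoproduction of one meson~\cite{ct} and of two spinless
mesons~\cite{jpac}. In the latter case uniqueness was demonstrated for
particular sets of $S$ and $D$ waves and argued for larger sets. We are not
aware of a solution for the transitions between vector states.

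The purpose of this paper is to solve this problem. The main result is that
the correlation of the pions with both the beam and the leptons from
$\Upsilon(1S)\to\ell^+\ell^-$ determines the most general amplitude, at each
point of the Dalitz plot, up to a phase and complex conjugation. The only
exception requires at least $2/3$ of the rate at that point to be spin
dependent. The three constants of Eq.~(\ref{abc}) are thus replaced by five
arbitrary complex functions of two variables, and no soft pion or
nonrelativistic expansion is made. We then find when the phases at different
angles are tied together, so that the partial waves are determined too.

Furthermore, we establish what the method of Ref.~\cite{dv}, which uses only
the pions and the beam, can achieve beyond Eq.~(\ref{abc}). With free complex
form factors it cannot distinguish a spin-dependent fraction of zero from one
of $8/9$. With the $\pi\pi$ phases as input, however, it generically
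determines all the $S$- and $D$-wave form factors as functions of $q^2$.
Finally, we give a two-sided bound on the spin-dependent rate that needs no
amplitude analysis.

For what follows it is convenient to use Cartesian polarizations. We choose
the $z$ axis along $\vec q$ in the $\Upsilon(3S)$ rest frame, and reach the
rest frames of the $\Upsilon(1S)$ and of the dipion by boosts along this
axis. Let $n$ be the direction of a pion in the dipion frame, $\theta$ its
polar angle ($\theta_X$ of Refs.~\cite{cleo,dv}), and $w=\cos^2\theta$. In
terms of the rest frame polarization vectors the amplitude is
${\cal M}=\epsilon^*_{2i}\,T_{ia}(q^2,n)\,\epsilon_{1a}$. The tensor $T$ is
covariant under the rotations and reflections that preserve $\vec q$, and is
even in $n$ by charge conjugation or Bose symmetry. With $n$ in the $xz$
plane this gives
\be
T=\begin{pmatrix}
t_1+t_3\sin^2\theta & 0 & t_4\sin\theta\cos\theta\\
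0&t_1&0\\
t_5\sin\theta\cos\theta&0&t_2
\end{pmatrix},
\label{T}
\ee
where the functions $t_A(q^2,w)$ are equivalent to the five helicity
amplitudes (see e.g.\ Ref.~\cite{dmv}). The wave with dipion spin $J$ is the
part of $T(n)$ made of spherical harmonics of degree $J$. The waves with
$J\le 2N$ make up the even polynomials in $n$ of degree at most $2N$. For
these, $t_1,t_2$ are polynomials in $w$ of degree at most $N$, and
$t_3,t_4,t_5$ are polynomials of degree at most $N-1$. In particular, the
general sum of $S$ and $D$ waves is
\be
\begin{gathered}
t_1=\alpha\,w+\beta\,(1-w),\qquad t_2=\mu\,w+\nu\,(1-w),\\
t_3=\gamma-\beta,\qquad t_4=\rho,\qquad t_5=\sigma,
\end{gathered}
\label{sd}
\ee
with seven functions of $q^2$. The partial wave expression used in
Ref.~\cite{dv} spans four of these seven structures. The $S$ wave, which is
the average over $n$, equals $\diag(s_\perp,s_\perp,s_\parallel)$ with
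\be
s_\perp=(\alpha+\beta+\gamma)/3,\qquad s_\parallel=(\mu+2\nu)/3 .
\label{swave}
\ee

Any $T$ is the sum of a multiple of the unit matrix, an antisymmetric matrix
and a symmetric traceless one. We denote their shares in the rate
$\tr TT^\dagger$ by $f_0$, $f_1$ and $f_2$. The spin-dependent fraction
is\footnote{Because of the recoil, the covariant product
$(\epsilon_1\cdot\epsilon_2)$ corresponds to $T\propto\diag(1,1,E/M)$, where
$E$ and $M$ are the energy and mass of the $\Upsilon(1S)$. This gives
$f<10^{-5}$.}
\be
f=f_1+f_2=1-\frac{|\tr T|^2}{3\,\tr TT^\dagger}\,.
\label{f}
\ee

Let $k$ be the unit vector along the beam and $l$ the direction of the
$\ell^+$ in the $\Upsilon(1S)$ frame. Both are referred to the axes defined by
the pions, so both vary from event to event. We take unpolarized beams and
neglect lepton masses and radiative corrections. The two lepton tensors are
then transverse projectors, and the distribution, apart from a known factor,
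is
\be
W(k,l)=(\delta_{ij}-l_il_j)\,(\delta_{ab}-k_ak_b)\,T_{ia}T^*_{jb}\,.
\label{W}
\ee
The projectors can be removed by taking moments, as is done in $B$
decays~\cite{ddf}. We write angular brackets for isotropic averages and set
$\omega_{ab}(k)=3\delta_{ab}-\frac{15}{2}k_ak_b$. From
\be
\langle k_ak_b\,(\delta_{cd}-k_ck_d)\rangle=\tfrac1{15}
\left(4\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}
-\delta_{ad}\delta_{bc}\right)
\label{av}
\ee
one finds $\langle\omega_{ab}\,(\delta_{cd}-k_ck_d)\rangle
=\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$, and hence
\be
K_{ij,ab}\equiv\langle W\,\omega_{ij}(l)\,\omega_{ab}(k)\rangle
=\tfrac12\,\re\!\left(T_{ia}T^*_{jb}+T_{ib}T^*_{ja}\right).
\label{K}
\ee
Conversely, $W$ depends on $T$ only through $K$. Measuring $W$ is thus
equivalent to measuring
\be
F(k,l)=K_{ij,ab}\,l_il_jk_ak_b=|\,l\cdot Tk\,|^2
\label{F}
\ee
for all real vectors $k$ and $l$.

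We can now list all the amplitudes $\tilde T$ that give the same distribution
as $T\ne0$ at a given point of the Dalitz plot. {\it If the rank of $T$ is at
least two, they are
\be
\tilde T=e^{i\phi}\,T\qquad\mbox{and}\qquad \tilde T=e^{i\phi}\,T^* .
\label{local}
\ee
If the rank is one, $T_{ia}=u_iv_a$, the only further solutions are
$e^{i\phi}u_i^*v_a$ and $e^{i\phi}u_iv_a^*$.} Here the star denotes complex
conjugation without transposition.

This is a problem of conjugate phase retrieval in the sense of
Ref.~\cite{el}, and we use the factorization argument familiar from
optics~\cite{bs}. Consider the polynomials $p=l\cdot Tk$ and
$p^*=l\cdot T^*k$ in the six components of $k$ and $l$. By Eq.~(\ref{F}) the
distributions coincide if and only if $p\,p^*=\tilde p\,\tilde p^*$ as
polynomials. Since $p$ is homogeneous of degree one in each of $k$ and $l$,
its only possible factorization is $(u\cdot l)(v\cdot k)$, which means rank
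one. For higher rank $p$ is irreducible. By unique factorization it then
divides $\tilde p$ or $\tilde p^*$. The degrees are equal, so the quotient is
a constant, necessarily of unit modulus. For rank one, $p\,p^*$ is a product
of four linear factors, and $\tilde p$ must take one of the two factors in
$l$ and one of the two in $k$. This gives the four stated solutions and
completes the proof.

A matrix of rank one obeys $|\tr T|^2\le\tr TT^\dagger$. Therefore
{\it Eq.~(\ref{local}) exhausts the solutions wherever $f<2/3$.} This number
cannot be increased. For $u=(1,0,i)$ the matrices $u_iu_a^*$ and $u_iu_a$ are
both of the form (\ref{T}) and give the same $W$, but have $f=2/3$ and $f=1$.

When $T_{yy}\ne0$, which is guaranteed for $f<1/3$, the solution can be
written down explicitly. Choosing $T_{yy}$ positive, one reads off from
Eqs.~(\ref{K}) and (\ref{F})
\be
\begin{gathered}
T_{yy}=\sqrt{K_{yy,yy}}\,,\qquad
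\re T_{ia}=2K_{iy,ay}/T_{yy}\quad(i,a=x,z),\\
\left[\,l\cdot(\im T)\,k\,\right]^2
=F(k,l)-\left[\,l\cdot(\re T)\,k\,\right]^2 .
\end{gathered}
\label{inv}
\ee
The last equation fixes $\im T$ up to one overall sign.

The phase in Eq.~(\ref{local}) does not affect $f_0$, $f_1$ or $f_2$. It may
however depend on $\theta$, and such a phase mixes the partial waves. This is
the well-known continuum ambiguity (see Ref.~\cite{svarc} for a recent
discussion). To deal with it we fix $q^2$ and consider amplitudes whose
$t_A$ are analytic on $0\le w\le1$. We assume that $T$ has rank at least two
at some angle, and hence on an interval. One of the two alternatives in
Eq.~(\ref{local}) then holds at infinitely many points. Replacing $\tilde T$
by $\tilde T^*$ if necessary, we may take it to be the first. The analytic
functions $\tilde t_At_B-\tilde t_Bt_A$ then vanish identically, so that
\be
\tilde t_A(w)=U(w)\,t_A(w)
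\label{U}
\ee
with a meromorphic $U$. Equality of the rates gives $|U|=1$ on the interval,
so $U$ is analytic there.

Suppose first that the $t_A$ are rational functions with only real poles.
This class contains any finite number of partial waves with arbitrary complex
coefficients. It also contains $Z_b$ exchange with the widths neglected, as
in Ref.~\cite{chen}, without truncating its partial wave series. {\it Within
this class the solutions are exactly
\be
\tilde T=e^{i\phi}\,T\,\prod_j\frac{w-w_j^*}{w-w_j}
\label{zeros}
\ee
and their conjugates, where $\phi$ is constant and the $w_j$ are any selection
of the nonreal zeros common to all five $t_A$, counted with multiplicity.}
Indeed, write $U=P/Q$ with coprime polynomials, and let $P^*,Q^*$ have the
conjugate coefficients. The identity $PP^*=QQ^*$ implies $P=e^{i\phi}Q^*$, so
$Q$ has no real zeros. Since the $\tilde t_A$ have only real poles, each zero
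of $Q$ must be canceled in every $t_A$. Conversely, the factor in
Eq.~(\ref{zeros}) changes neither $W$, nor the positions of the poles, nor
the degrees of the $t_A$. The conjugation of zeros is that of Gersten and
Barrelet~\cite{gb}. Here it requires five functions to vanish at the same
complex point.

For the $S$ and $D$ waves of Eq.~(\ref{sd}), a common zero means
$T=(w-w_1)\,\diag(a,a,b)$. Even then Eq.~(\ref{zeros}) gives only a multiple
of $T^*$, unless $\im ab^*\ne0$. Apart from this family, and the amplitudes
whose rank nowhere exceeds one, all seven complex form factors are thus
determined at each $q^2$ up to a common phase and conjugation.

The restriction to rational functions can be traded for unitarity. If the
only rescattering is the elastic one between the pions, Watson's
theorem~\cite{watson} states that, with a suitable overall phase, the wave of
spin $J$ is $e^{i\delta_J}$ times a real tensor. Here $\delta_J$ is the
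isoscalar $\pi\pi$ phase shift. Let us neglect $\delta_J$ for $J\ge4$, but
allow all these waves to be present, with arbitrary real values. The values
of $\delta_0$ and $\delta_2$ need not be known. {\it If $t_3$, $t_4$ and
$t_5$ are linearly independent over the real numbers as functions of $w$, the
only solutions with real higher waves are $\pm T$ and $\pm T^*$.}

To see this, note that $\im T$ and $\im\tilde T$ contain only $S$ and $D$
waves. By Eq.~(\ref{sd}), the vector $\vec t=(t_3,t_4,t_5)$ has a constant
imaginary part $\vec y$, and its counterpart for $\tilde T$ has a constant
imaginary part $\vec y\,'$. With $U=e^{i\chi(w)}$, Eq.~(\ref{U}) gives
\be
\im\tilde t_A=\cos\chi\;\im t_A+\sin\chi\;\re t_A .
\label{chi}
\ee
Take a real constant vector $\vec\xi\ne0$ orthogonal to $\vec y$ and
$\vec y\,'$. Projecting Eq.~(\ref{chi}) on it, one finds
$(\vec\xi\cdot\vec t\,)\sin\chi=0$. Both factors are analytic, and the first
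is not identically zero. Hence $\sin\chi\equiv0$ and $U=\pm1$, as claimed.

The independence condition fails for a pure sum of $S$ and $D$ waves, but
there is another argument for such cases. Let $T$ be rational with real
poles, let $\re T$ and $\im T$ be linearly independent matrices at some
angle, and let both $T$ and $\tilde T$ have real higher waves. Then
Eq.~(\ref{chi}) can be solved for $\cos\chi$ and $\sin\chi$, which shows that
$U$ is rational. Moreover $Ut_A-t_A^*/U=2i\,\im\tilde t_A$ is a polynomial,
where $t_A^*$ is continued from real $w$. At a pole of $U$, necessarily
nonreal, the second term is regular, and so the first is too. Thus $\tilde T$
is rational with real poles, and Eq.~(\ref{zeros}) applies. Admitting
arbitrary real higher waves creates no new solutions for such a $T$.

The known phase shifts also remove the complex conjugation. If both $S$ and
$D$ waves are present, $T$ and $e^{i\phi}T^*$ can both have the correct
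phases only when $\phi=2\delta_0=2\delta_2$ modulo $\pi$. This is impossible
if $\sin2\delta\ne0$, where $\delta=\delta_0-\delta_2$.

We now turn to the setting of Ref.~\cite{dv}, in which the leptons are not
used. It is of practical interest because the $\Upsilon(1S)$ can be
identified by the recoil mass. Averaging Eq.~(\ref{W}) over $l$ gives
\be
\langle W\rangle_l=\tfrac23\left(\tr G-k\cdot Gk\right),\qquad
G=\re(T^\dagger T),
\label{G}
\ee
so that all the correlations of the pions with the beam together amount to a
measurement of $G$. This matrix does not change under
\be
T\to\diag(1,1,e^{i\varphi})\,T
\label{nogo}
\ee
with any $\varphi(q^2)$. The transformation multiplies $t_2$ and $t_5$ by a
phase and introduces no new dipion waves. If $T$ is spin independent, the new
amplitude has
\be
f=\tfrac49\,(1-\cos\varphi),
\ee
which ranges from $0$ to $8/9$. In this example $TT^\dagger$ is also
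unchanged, so a separate measurement of the correlations of the pions with the
leptons does not help either. For free complex form factors the {\it joint}
dependence on $k$ and $l$ is therefore necessary. There is no conflict with
the fit for constant form factors proposed in Ref.~\cite{dv}, since the
transformation leads outside Eq.~(\ref{abc}).

The situation is much better if only $S$ and $D$ waves are kept and their
phases are imposed. We remove the factor $e^{i\delta_2}$, set
$\tau=\tan\delta$, and denote real parts by a subscript $r$. By
Eq.~(\ref{swave}), Watson's theorem says that $\rho$ and $\sigma$ are real and
\be
\begin{gathered}
\im\alpha=\im\beta=\im\gamma=h\equiv\tau\,(\alpha_r+\beta_r+\gamma_r)/3,\\
\im\mu=\im\nu=\tau\,(\mu_r+2\nu_r)/3 .
\end{gathered}
\label{wat}
\ee
Let $Z=\diag(1,1,-1)$. {\it Suppose that at a given $q^2$
\be
\begin{gathered}
\sin2\delta\ne0,\qquad|\alpha|\ne|\beta|,\\
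R\equiv9\alpha_r\gamma_r
+\tau^2(\alpha_r+2\gamma_r)(2\alpha_r+\gamma_r)\ne0 .
\end{gathered}
\label{cond}
\ee
Then the only amplitudes of the form (\ref{sd}), (\ref{wat}) with the same
$G(\theta)$ are $\pm T$ and $\pm ZT$, together with $\pm TZ$ and $\pm ZTZ$
when $G_{xz}$ vanishes at all angles.}

For the proof we expand the four nonzero elements of $G$ in $w$ and $1-w$.
For instance,
\be
G_{xx}=|\alpha|^2w^2+\left(2\,\re\alpha\gamma^*+\sigma^2\right)w(1-w)
+|\gamma|^2(1-w)^2 .
\ee
One finds in this way that the data are equivalent to the ten numbers
\be
\begin{gathered}
|\alpha|^2,\quad|\beta|^2,\quad|\gamma|^2,\quad|\mu|^2,\quad|\nu|^2,\\
(\alpha_r-\beta_r)^2,\quad(\alpha_r-\gamma_r)^2-\sigma^2,\quad
(\mu_r-\nu_r)^2-\rho^2,\\
\alpha_r\rho+\sigma\mu_r,\quad\gamma_r\rho+\sigma\nu_r ,
\end{gathered}
\label{ten}
\ee
of which the last two come from $G_{xz}$. Since
$|\alpha|^2-|\beta|^2=\alpha_r^2-\beta_r^2\ne0$, we can fix the overall sign by
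$\alpha_r>\beta_r$. The data then give $\alpha_r-\beta_r$ and the nonzero sum
$\alpha_r+\beta_r$. They also give $h^2=|\alpha|^2-\alpha_r^2$ and
$\gamma_r^2=|\gamma|^2-h^2$. The relation
\be
9h^2/\tau^2=(\alpha_r+\beta_r)^2+2(\alpha_r+\beta_r)\,\gamma_r+\gamma_r^2
\ee
now fixes $\gamma_r$, and hence $h$ and $\sigma^2$. The operation $T\to ZT$
reverses $\mu$, $\nu$ and $\sigma$. It is therefore enough to compare two
solutions with the same $\alpha,\beta,\gamma,\sigma$. We write $\Delta$ and
$\Sigma$ for the differences and sums of their other parameters. The last
line of Eq.~(\ref{ten}) requires
\be
\alpha_r\,\Delta\rho+\sigma\,\Delta\mu_r=0,\qquad
\gamma_r\,\Delta\rho+\sigma\,\Delta\nu_r=0 .
\label{lin}
\ee

If $\Delta\rho=0$ and $\sigma\ne0$, the two solutions coincide. If
$\Delta\rho=0$ and $\sigma=0$, we may still apply $Z$, and use it to make
$\mu_r-\nu_r$ the same in both. When this difference is nonzero,
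$|\mu|^2-|\nu|^2$ fixes $\mu_r+\nu_r$. When it is zero,
$|\mu|^2=(1+\tau^2)\mu_r^2$ fixes $\mu=\nu$ up to the sign reversed by $Z$.

If $\Delta\rho\ne0$, then $\sigma\ne0$, since otherwise Eq.~(\ref{lin}) would
give $\alpha_r=\gamma_r=0$ and $R=0$. Thus $(\Delta\mu_r,\Delta\nu_r)$ is a
nonzero multiple of $(\alpha_r,\gamma_r)$. The equalities of $|\mu|^2$ and of
$|\nu|^2$ in the two solutions become
\be
\begin{split}
9\alpha_r\,\Sigma\mu_r+\tau^2(\alpha_r+2\gamma_r)
(\Sigma\mu_r+2\,\Sigma\nu_r)&=0,\\
9\gamma_r\,\Sigma\nu_r+\tau^2(\alpha_r+2\gamma_r)
(\Sigma\mu_r+2\,\Sigma\nu_r)&=0 .
\end{split}
\ee
The determinant of this system is $9R$, so $\Sigma\mu_r=\Sigma\nu_r=0$. By
Eq.~(\ref{ten}) the two values of $\rho^2$ are then equal, so that
$\Sigma\rho=0$. The second solution is therefore $TZ$. It has the opposite
sign of $G_{xz}$ and is allowed only when $G_{xz}$ vanishes. This completes
the proof.

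The ambiguity $T\to ZT$ is removed at the upper end of the spectrum. At
$\vec q=0$ there is no preferred axis, so $s_\perp=s_\parallel$, whereas $ZT$
and $TZ$ have $s_\perp=-s_\parallel$. Suppose that the form factors are
analytic inside the physical interval of $q^2$ and continuous at this end,
that the $S$ wave does not vanish there, and that the conditions (\ref{cond})
hold at one interior point. They then hold in a neighborhood of that point.
One of the listed alternatives occurs on a set with an interior accumulation
point, and by analyticity it holds for all $q^2$. {\it The pions and the beam
then determine all seven form factors, as functions of $q^2$, up to one
overall sign.} The only exception is the common sign of $\rho$ and $\sigma$
when $G_{xz}$ vanishes over the whole Dalitz plot.

Finally, the size of the spin dependence can be found without reconstructing
the amplitude. Let $\bar P_2$ be the mean value of the Legendre polynomial
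$P_2(k\cdot l)$ over the events in any region of the Dalitz plot, corrected
for acceptance. We write
$P_2=\frac32(k_ak_b-\frac13\delta_{ab})(l_al_b-\frac13\delta_{ab})$ and apply
Eq.~(\ref{av}) to both vectors. This gives
$\langle W\rangle=\frac49\tr TT^\dagger$ and
\be
\langle WP_2\rangle=\tfrac1{75}\left(|\tr T|^2+T_{ia}T^*_{ai}
-\tfrac23\,\tr TT^\dagger\right).
\ee
In units of $\tr TT^\dagger$ the first two terms are $3f_0$ and
$f_0-f_1+f_2$. Hence
\be
\eta\equiv1-10\,\bar P_2=\tfrac32\,f_1+\tfrac9{10}\,f_2 .
\label{eta}
\ee
This relation is linear in the rates, so it also holds for the fractions
integrated over the region. {\it For any amplitude, therefore,}
\be
\tfrac23\,\eta\;\le\;f\;\le\;\tfrac{10}{9}\,\eta .
\label{bound}
\ee
For the three lowest partial amplitudes $f_1=0$, and Eq.~(\ref{eta}) reduces
to the known lepton distribution~\cite{cahn,bes,gong}. The bound
(\ref{bound}) needs no truncation and no assumption about phases. Its two
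sides differ by a factor of $5/3$, and the rank one example given earlier
shows that no bound valid for all $T$ can achieve a factor below $3/2$, even
from the full distribution. For $f=0$ and full acceptance the variance of
$P_2$ is $8/35-1/100$, so the statistical error of $\eta$ is about
$4.7/\sqrt{N_{\rm ev}}$ for $N_{\rm ev}$ events.

We close with the limits of these results. The uniqueness statements refer to
exactly known distributions. Near a spin-independent amplitude, the terms in
phase with it enter Eq.~(\ref{F}) linearly and those out of phase only
quadratically, so the latter are harder to measure. If $T$ is exactly a
multiple of the unit matrix, the data establish this fact but give only the
modulus of the coefficient. Equation~(\ref{zeros}) still covers this case, but
we have no uniqueness result for it with arbitrary higher waves. On the other
hand, Eqs.~(\ref{local}), (\ref{inv}) and (\ref{bound}) involve no dynamics.
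They apply equally to $\psi(2S)\to J/\psi\,\pi\pi$ and to the transitions from
the $\Upsilon(10860)$, where the $Z_b$ resonances lie inside the Dalitz plot.

\begin{thebibliography}{99}
\bibitem{mv} M.B.~Voloshin, Phys.\ Rev.\ D {\bf 74}, 054022 (2006)
[hep-ph/0606258].
\bibitem{chen} Y.-H.~Chen, J.T.~Daub, F.-K.~Guo, B.~Kubis, U.-G.~Mei{\ss}ner
and B.-S.~Zou, Phys.\ Rev.\ D {\bf 93}, 034030 (2016) [arXiv:1512.03583].
\bibitem{cleo} D.~Cronin-Hennessy {\it et al.} [CLEO Collaboration],
Phys.\ Rev.\ D {\bf 76}, 072001 (2007) [arXiv:0706.2317].
\bibitem{bc} L.S.~Brown and R.N.~Cahn, Phys.\ Rev.\ Lett.\ {\bf 35}, 1 (1975).
\bibitem{dv} S.~Dubynskiy and M.B.~Voloshin, {\it Remarks on the amplitude of
the decay $\Upsilon(3S)\to\Upsilon(1S)\,\pi\pi$}, arXiv:0707.1272.
\bibitem{cahn} R.N.~Cahn, Phys.\ Rev.\ D {\bf 12}, 3559 (1975).
\bibitem{bes} J.Z.~Bai {\it et al.} [BES Collaboration], Phys.\ Rev.\ D
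{\bf 62}, 032002 (2000) [hep-ex/9909038].
\bibitem{gong} J.~Gong {\it et al.}, arXiv:2603.09858.
\bibitem{belle} A.~Garmash {\it et al.} [Belle Collaboration], Phys.\ Rev.\ D
{\bf 91}, 072003 (2015) [arXiv:1403.0992].
\bibitem{ct} W.-T.~Chiang and F.~Tabakin, Phys.\ Rev.\ C {\bf 55}, 2054
(1997).
\bibitem{jpac} W.A.~Smith {\it et al.} [JPAC Collaboration],
arXiv:2306.17779.
\bibitem{dmv} I.~Danilkin, D.A.S.~Molnar and M.~Vanderhaeghen,
arXiv:2004.13499.
\bibitem{ddf} A.S.~Dighe, I.~Dunietz and R.~Fleischer, Eur.\ Phys.\ J.\ C
{\bf 6}, 647 (1999).
\bibitem{el} L.~Evans and C.-K.~Lai, arXiv:1709.08836.
\bibitem{bs} Yu.M.~Bruck and L.G.~Sodin, Opt.\ Commun.\ {\bf 30}, 304 (1979).
\bibitem{svarc} A.~\v{S}varc, arXiv:2611.04542.
\bibitem{gb} A.~Gersten, Nucl.\ Phys.\ B {\bf 12}, 537 (1969);
E.~Barrelet, Nuovo Cim.\ A {\bf 8}, 331 (1972).
\bibitem{watson} K.M.~Watson, Phys.\ Rev.\ {\bf 95}, 228 (1954).
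\end{thebibliography}

\end{document}
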